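\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array,longtable}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msq}{\mathsf{q}}
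\newcommand{\ratmap}{\dashrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}

\title{Birationally solid Pfaffian Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general member of $35$ of the $69$ families of Pfaffian Fano $3$-folds of index one is not birational, even stably, to a conic bundle or a del Pezzo fibration. Of these families, $32$ are birationally non-rigid. The proof does not classify Sarkisov links. We reduce modulo a prime $p\ge 7$ at which the anticanonical K3 surface is ordinary, and use the Cartier operator to extend a $2$-form over the singularities of the reduction.
\end{abstract}

\maketitle

\section{Introduction}

The Minimal Model Program turns a rationally connected $3$-fold into a Fano $3$-fold of Picard number one, a del Pezzo fibration or a conic bundle. A Fano $3$-fold is called \emph{solid} if it has no birational model of the last two kinds. Ahmadinezhad and Okada \cite{AO} proposed the classification of solid Fano $3$-folds as the first stage of the birational classification of Mori fibre spaces. They also asked how far solidity persists as the codimension of the anticanonical embedding grows.

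\subsection{Birational solidity of Fanos}
The usual proof of solidity finds all the Mori fibre spaces birational to the given variety. A general member of each of the $95$ families of hypersurfaces of index one has only one such model, that is, it is birationally rigid \cite{CPR}. Corti and Mella \cite{CM} found a Fano $3$-fold with exactly two models, and Okada \cite{Ok1} extended this to many families in codimension two. Solid hypersurfaces of higher index are classified in \cite{ACP,Ok3}. See \cite{DO} for a survey.

For a non-rigid variety this approach requires all the Sarkisov links from all the models, and most of these models have non-quotient singularities. Many links are known in codimension three and four \cite{BZ,AO,Cam}. To our knowledge, however, no non-rigid quasi-smooth family in these codimensions has been proved to be solid.

\subsection*{Pfaffian Fanos}
In Alt{\i}nok's list \cite{Alt,ABR} there are $69$ families of quasi-smooth Fano $3$-folds of index one cut out by the five Pfaffians of a $5\times5$ skew-symmetric matrix. By \cite{BZ,AO}, a general member is birationally rigid in exactly three of them, of degrees $1/20$, $1/30$ and $1/42$. We show that solidity is far more common.

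\begin{main}
Let $X$ be a very general member of one of the $35$ families of Pfaffian Fano $3$-folds listed in Section~\ref{sec:table}. Then $X$ is not stably birational to any three-dimensional conic bundle or del Pezzo fibration. In particular, $X$ is solid.
\end{main}

Here very general means that the coefficients of the matrix are algebraically independent over $\mbQ$. The conclusion also holds for a Zariski dense set of members defined over $\overline{\mbQ}$. The list contains every Pfaffian family with $(-K_X)^3\le 1/6$. The stable statement is additional information even in the three rigid cases.

\begin{Cor}
At least $32$ families of Pfaffian Fano $3$-folds have a very general member that is solid but not birationally rigid. For a very general member of the family of degree $1/12$, the Sarkisov link of \cite[Section 7]{AO} ends with a Fano $3$-fold.
\end{Cor}

The nature of the end of this link was left open in \cite{AO}.

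\subsection{Solidity and ordinary K3 surfaces}
Let $x$ be a coordinate of weight one on $X$, so that $S=(x=0)$ is a K3 surface. We degenerate $X$ to a $3$-fold $X_0$ in characteristic $p$ whose equations involve $x$ only through $x^p$. Then $X_0$ carries the vector field $\theta=x\,\partial/\partial x$, a $3$-form $\Omega$ with a simple pole along $S$, and hence the $2$-form $\omega=\iota_\theta\Omega$. For $p\ge7$, such a form on a resolution of $X_0$ obstructs both kinds of fibration.

The use of forms on inseparable covers is due to Koll\'ar \cite{Kol}, who also excluded conic bundles in this way. Totaro \cite{Tot} combined it with the specialisation method of Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}. Chatzistamatiou and Levine \cite{CL} derived divisibility results for torsion orders, and Okada \cite{Ok2} applied the method to stable rationality of the $95$ families.

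The difficulty is to extend $\omega$ to a resolution. The entries of the matrix have so few monomials that the usual jet-separation arguments do not apply. Our observation is that, when $S$ is ordinary, $\omega$ is fixed by the Cartier operator. This reduces the extension problem to a condition on Frobenius splittings that needs no explicit resolution; for other extension theorems based on the Cartier operator, see Kawakami \cite{Kaw}. The resulting criterion, Theorem~\ref{thm:crit}, is valid in any codimension. We verify it by means of the symmetry between deformations of positive and negative weight of the cone over $S$.

We do not classify the solid families among the other $34$. Some of them are not solid, for instance one of degree $1/5$ (Remark~\ref{rem:sharp}). The proof suggests that the relevant invariant is the order of a cyclic symmetry, rather than the codimension.

\begin{Ques}
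Suppose that a quasi-smooth Fano $3$-fold is a cyclic cover of degree at least $7$, totally ramified along an anticanonical K3 surface. Is its very general deformation solid?
\end{Ques}

\subsection{Notation and Conventions}\label{sec:not}
Fix a family from the table, together with the prime $p\in\{7,11\}$ given there, and put $k=\overline{\mbF}_p$. The ambient space is $\mbP(1,a_1,\dots,a_6)$, with coordinates $x,y_1,\dots,y_6$. For a skew-symmetric matrix $M=(m_{ij})$, let $F_i$ be the Pfaffian omitting the $i$th row and column, and let $d_i$ be its degree. With $N=\sum a_l$, the entry $m_{ij}$ has degree $e_{ij}=N-d_i-d_j$. Let $\mcK\subset\mbA^{10}$ be the cone of skew-symmetric matrices of rank at most $2$. It is smooth of codimension $3$ away from the origin.

Let $\mcU$ be the affine space of matrices of these degrees in $y_1,\dots,y_6$ alone. In characteristic zero, a general member of $\mcU$ defines a quasi-smooth K3 surface \cite{Alt,ABR}. The weights in the table are ordered so that $\mcU$ contains the matrix whose non-zero entries above the diagonal are
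\begin{equation}\label{eq:pent}
m_{12}=y_1,\quad m_{23}=y_2,\quad m_{34}=y_3,\quad m_{45}=y_4,\quad m_{15}=y_5y_6.
\end{equation}
Write $n(d)$ for the number of monomials of degree $d$ in the $y_l$, and set
\begin{equation}\label{eq:t}
t=\sum_{i<j}n(e_{ij}-p)-\sum_l n(a_l-p)-\#\{(i,j)\mid d_i-d_j=p\}.
\end{equation}
We use the following facts, which can be read off from the table.
\begin{itemize}
\item We have $1\le a_l,e_{ij}\le12<2p$ and $6\le d_i<3p$.
\item At most two of the $a_l$ equal $p$, and at most one of the $d_i$ equals $2p$.
\item We have $d_i-d_j\le p$, with equality for at most one pair.
\item We have $t\le2$, except that $t=3$ for Nos.~13 and 24.
\end{itemize}

\medskip
\noindent{\bf The structure of the proof.}
Section~\ref{sec:fib} shows that a suitable $2$-form in characteristic $p\ge7$ excludes fibrations. Section~\ref{sec:meth} explains how such a form extends over singular points. Sections~\ref{sec:k3} and \ref{sec:fano} treat the reductions of the K3 surfaces and of the $3$-folds. The numerical data are collected in Section~\ref{sec:table}.

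\section{Exclusion of conic bundles and del Pezzo fibrations}\label{sec:fib}

\begin{Def}
A smooth projective variety $V$ over an algebraically closed field has \emph{property $(P_n)$} if there is a closed subset $\Gamma\subset V$ of dimension at most one such that $n\CH_0(V_L)$ is supported on $\Gamma_L$ for every field extension $L$.
\end{Def}

By the usual action of correspondences, it is enough to require this for the class of the generic point $\delta_V$ over the function field of $V$. For the same reason, $(P_n)$ is a stable birational invariant.

\begin{Lem}\label{lem:fib}
Let $V$ be a smooth projective $3$-fold in characteristic zero, birational to a conic bundle over a rational surface or to a del Pezzo fibration. For every prime $p\ge7$, it has property $(P_n)$ for some $n$ prime to $p$.
\end{Lem}

\begin{proof}
In the first case we may assume that the fibration is a morphism $\pi\colon V\to Z$ to a smooth projective rational surface. The point $\delta_V$ lies on a smooth conic, so $2\delta_V=-K_V\cdot\pi^*[\pi(\delta_V)]$. Since $\pi(\delta_V)$ is rationally equivalent to a constant point, $(P_2)$ holds.

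In the second case let $G$ be the finite group through which Galois acts on the geometric Picard group of the generic fibre. Let $B$ be the cover of the base curve corresponding to a Sylow $p$-subgroup of $G$. Its degree $n$ is prime to $p$. The order of $G$ divides $|W(E_8)|=2^{14}3^55^27$. So the Sylow subgroup is trivial, or it has order $7$ and permutes seven disjoint $(-1)$-curves of a blowup description over $\mbP^2$, fixing the remaining one if there is one. Over the function field of $B$, the generic fibre therefore contracts to a form of $\mbP^2$ or is a product of two conics. It is rational by Tsen's theorem. We obtain a dominant map $B\times\mbP^2\ratmap V$ of degree $n$. As $B\times\mbP^2$ has $(P_1)$, pulling back and pushing forward shows that $V$ has $(P_n)$.
\end{proof}

The next statement is a variant of the argument of \cite{Tot,CL}. As in Schreieder's work \cite{Schr}, a vanishing condition on the exceptional divisors replaces $\CH_0$-triviality of the resolution.

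\begin{Prop}\label{prop:spec}
Let $\mathcal X$ be flat and projective over a discrete valuation ring of characteristic zero with residue field $k$. Suppose that the special fibre $X_0$ is a normal integral $3$-fold. Let $W\to X_0$ be a projective resolution, and let $0\ne\omega\in H^0(W,\Omega^2_W)$ restrict to the zero form on every exceptional divisor. If a resolution of the geometric generic fibre has property $(P_n)$, then $p$ divides $n$.
\end{Prop}

\begin{proof}
Push the relation for $n\delta$ down to the geometric generic fibre. After a finite extension of the base, it holds on the generic fibre. Now specialise over the local ring of $\mathcal X$ at the generic point of $X_0$, as in \cite{CTP}. It follows that $n\delta_{X_0}$ is supported on a curve. By the localisation sequence,
\[
n\Delta_W=Z_1+Z_2\quad\text{in }\CH_3(W\times W).
\]
Here $Z_1$ is supported on $\Xi\times W$, where $\Xi$ is a union of exceptional divisors and curves, and $Z_2$ is supported on $W\times D$ for a divisor $D$.

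Correspondences act on $H^0(W,\Omega^2_W)$ by pulling back from the first factor and pushing forward to the second \cite{CR}. The pullback of $\omega$ to a resolution of any component of $Z_1$ is zero. The form obtained from $Z_2$ vanishes outside $D$, and so is zero. Hence $n\omega=0$.
\end{proof}

\section{Extension methods for singular points}\label{sec:meth}

We write $C$ for the Cartier operator on closed rational forms. It satisfies $C(g^p\eta)=gC(\eta)$ and kills exact forms. On a smooth variety it preserves regularity and commutes with restriction to smooth subvarieties.

\begin{Thm}\label{thm:crit}
Let $p\ge7$, and let $\mathcal X$ and $X_0$ be as in Proposition~\ref{prop:spec}. Suppose that $X_0$ has isolated singularities. Let $\theta\ne0$ be a regular vector field on $X_0$ with $\theta^p=\theta$, and let $\Omega\ne0$ be a $\theta$-invariant rational $3$-form. Define $\phi$ by $C(g\Omega)=\phi(g)\Omega$. Assume the following.
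\begin{enumerate}
\item $C(\Omega)=\Omega$.
\item The form $\omega=\iota_\theta\Omega$ is regular on the smooth locus.
\item For every singular point $\msq$ there is a proper $\theta$-stable ideal $\mfa\subset\mcO_{X_0,\msq}$ such that $\phi(\mfa)$ contains a unit.
\end{enumerate}
Then the geometric generic fibre of $\mathcal X$ is not stably birational to a conic bundle over a rational surface or to a del Pezzo fibration over a curve.
\end{Thm}

\begin{proof}
Decompose the function field $L=\bigoplus_{j\in\mbF_p}L_j$ into eigenspaces of $\theta$. Choose $0\ne z_0\in L_1$ and a $p$-basis $z_1,z_2$ of $L_0$ over $L^p$. Then $\theta=z_0\,\partial/\partial z_0$, and the invariant $3$-forms are
\[
\eta=g\,\frac{dz_0}{z_0}\wedge\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2},\qquad g=\sum_{0\le i,j<p}g_{ij}^p\,z_1^iz_2^j .
\]
The form $\iota_\theta\eta$ is closed. On both $\eta$ and $\iota_\theta\eta$, the operator $C$ replaces $g$ by $g_{00}$. Thus
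\begin{equation}\label{eq:comm}
C(\iota_\theta\eta)=\iota_\theta C(\eta).
\end{equation}
In particular, $\omega$ is closed and $C(\omega)=\omega$. Note also that $\phi(L_j)=0$ for $j\neq0$.

Take a projective resolution $W\to X_0$ that is an isomorphism over the smooth locus \cite{CP}. Let $E$ be a prime divisor over a singular point $\msq$, with local equation $e$. We work at the generic point of $E$. If $\omega$ has a pole of order $r$, then $e^{p\lceil r/p\rceil}\omega$ is regular. Applying $C$ shows that $e^{\lceil r/p\rceil}\omega$ is regular, so $r\le1$. Being closed, $\omega$ has at most a logarithmic pole along $E$.

Choose $h\in\mfa$ with $\phi(h)$ a unit. The component of $h$ in $L_0$ also lies in $\mfa$ and has the same image under $\phi$, so we may assume that $h$ is invariant. By \eqref{eq:comm},
\[
\phi(h)\,\omega=C(h\omega).
\]
Since $h$ vanishes on $E$, the closed form $h\omega$ is regular and restricts to zero on $E$. The same then holds for $C(h\omega)$, and hence for $\omega$. Proposition~\ref{prop:spec} and Lemma~\ref{lem:fib} complete the proof.
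\end{proof}

We check (3) with Fedder's description of $p^{-1}$-linear maps \cite{Fed}. Let $I$ be a Gorenstein ideal of a polynomial ring. Locally $(I^{[p]}:I)=(u)+I^{[p]}$ for some $u$. The module of $p^{-1}$-linear endomorphisms of the quotient is generated by $g\mapsto\Tr(ug)$, where $\Tr$ is the standard generator for the polynomial ring. The quotient is $F$-pure at a prime $J$ exactly when $u\notin J^{[p]}$.

For a complete intersection, $u$ is the $(p-1)$st power of the product of the equations. For a Pfaffian ideal of height three, $u$ is a universal polynomial in the entries. It is the last component of a comparison map between the Buchsbaum--Eisenbud complexes \cite{BE} of $I^{[p]}$ and $I$.

Wherever $\Omega$ generates the canonical sheaf, $\phi$ is also a generator. At such a point, $\phi(\mfm_\msq)$ contains a unit if and only if
\begin{equation}\label{eq:fed}
u\,\mfm\not\subset\mfm^{[p]},
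\end{equation}
where $\mfm$ is the maximal ideal of $\msq$ in the polynomial ring. This is an open condition on the coefficients of the equations. It holds at strongly $F$-regular points of varieties of positive dimension. In particular it holds at rational double points when $p\ge7$ \cite{Har}.

\section{Pfaffian K3 surfaces modulo $p$}\label{sec:k3}

For $M\in\mcU$, let $R$ be the quotient of the polynomial ring in the $y_l$ by the Pfaffian ideal $I$. Let $T(M)$ be the module of all skew-symmetric polynomial matrices, modulo the submodule of matrices
\begin{equation}\label{eq:triv}
BM+MB^{\mathsf T}+\sum_l g_l\,\frac{\partial M}{\partial y_l},
\end{equation}
where $B$ is any polynomial matrix and the $g_l$ are polynomials. It is graded so that elements of $\mcU$ have degree zero.

We need two facts about reduced Pfaffian rings of codimension three in characteristic different from $2$. First, $I/I^2$ is a Cohen--Macaulay module \cite{Her}. Second, $\operatorname{Hom}(I,R)\cong\bigwedge^2I$ is the module of skew-symmetric matrices modulo those of the form $BM+MB^{\mathsf T}$ \cite{KM}. It suffices to know the second fact for the generic matrix, since by the first it is preserved under specialisation. Consequently $T(M)$ is the module $T^1(R)$ of first order deformations.

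If $U=\Spec R\setminus\{0\}$ is smooth, then $T^1(R)=H^1(U,T_U)$ \cite{Schl}. Moreover $\Omega^3_U$ has a generator of degree zero, so that $T_U\cong\Omega^2_U$.

\subsection{Good ordinary reduction}

Let $K=\mbF_p(\mcU)$, and let $M\in\mcU(K)$ be the generic matrix. The Pfaffians of \eqref{eq:pent} are square-free monomials generating an ideal of height three. They therefore define an $F$-pure ring. Both properties are open, so $R$ is Gorenstein of dimension three and geometrically $F$-pure.

Any lift of $M$ to the Witt vectors of $\overline K$ has algebraically independent coefficients over $\mbQ$. Its generic fibre is therefore quasi-smooth.

\begin{Lem}\label{lem:reg}
The scheme $\Spec R$ is regular away from the vertex.
\end{Lem}

\begin{proof}
Let $y\ne0$ be a $\overline K$-point with $m=M(y)\in\mcK$. We show that $m\ne0$ and that the evaluation map $\mcU\times\mbA^6\to\mbA^{10}$ is transversal to $\mcK$ at $(M,y)$. This suffices, because $\Spec R$ is the generic fibre of the preimage of $\mcK$.

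Lift $y$ to $\tilde y$ over the Witt vectors, keeping its zero coordinates zero. For each entry, consider its value at $\tilde y$ and its partial derivatives with respect to the zero coordinates. These are linear forms in disjoint sets of coefficients. Each is identically zero or has a unit coefficient. Those that are not identically zero can thus be lifted arbitrarily by a suitable lift $\tilde M$. If $m=0$, we can arrange $\tilde M(\tilde y)=0$, contradicting quasi-smoothness.

Suppose that $m\ne0$ and transversality fails. Then some non-zero conormal vector annihilates the differential. This is a skew-symmetric matrix $m'$ of rank two with $mm'=0$. It satisfies two conditions:
\begin{enumerate}
\item $m'_{ij}=0$ unless the value of the $(i,j)$ entry at $y$ is identically zero on $\mcU$;
\item $\sum m'_{ij}\,\partial m_{ij}/\partial y_l=0$ at $y$, for every $l$ with $y_l=0$.
\end{enumerate}
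Conversely, (1) and (2) imply that $m'$ annihilates the differential. Suppose we can lift $(m,m')$ to matrices of rank two with product zero and the same zero entries. Then (1) persists, and we can lift the partial derivatives so that (2) persists. This again contradicts quasi-smoothness.

To construct this lift, write $m_{ij}=\det(v_i,v_j)$ and $m'_{ij}=\det(v'_i,v'_j)$ for vectors in a plane. The equation $mm'=0$ becomes $\sum v_i\otimes v'_i=0$. Let $\Lambda$ be the set of $i$ with $v_i\ne0\ne v'_i$. By (1), any two indices in $\Lambda$ give parallel vectors in at least one of the two configurations. If the union of two equivalence relations is the total relation, then one of them is total. By symmetry, we may thus assume $v_i=\lambda_iv$ for $i\in\Lambda$.

Lift the $v'_i$, preserving zero vectors and parallelism. The rank of $(v'_i)_{i\in\Lambda}$ is unchanged, so the relation $\sum_\Lambda\lambda_iv'_i=0$ lifts. Finally lift $v$ and the remaining $v_i$, again preserving zero vectors and parallelism.
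\end{proof}

\begin{Lem}\label{lem:rdp}
The surface $S=\Proj(R\otimes\overline K)$ is an ordinary K3 surface with rational double points. Moreover $R\otimes\overline K=\bigoplus H^0(S,nA)$ for an ample Weil divisor $A$.
\end{Lem}

\begin{proof}
Work first over the perfect closure of $K$. Let $J\supset I$ be the ideal of a component of the locus where the ring is not strongly $F$-regular. It is a centre of $F$-purity, so $uJ\subset J^{[p]}$ \cite{Schw}. Also $u\notin J^{[p]}$, and $J^{[p]}$ is $J$-primary. Hence
\[
J=(J^{[p]}:u).
\]
If $J$ is defined over $K^{1/p^e}$ with $e\ge1$, this formula shows that it is defined over $K^{1/p^{e-1}}$. So $J$ descends to a prime of $R$ whose residue field is separable over $K$. If $R$ were regular at this prime, it would be smooth over $K$ there, which is impossible. By Lemma~\ref{lem:reg}, $J$ is the ideal of the vertex.

Thus $R\otimes\overline K$ is normal, and it is strongly $F$-regular away from the vertex. Passing to direct summands, $S$ is strongly $F$-regular, hence log terminal. The ring is Gorenstein with $a$-invariant zero. By Watanabe's criterion \cite{Wat}, its Demazure divisor $A$ is integral and $K_S\sim0$. Since $H^1(S,\mcO_S)=0$, the surface is a K3 with rational double points. Finally, $F$-purity says that Frobenius is injective on $H^2(S,\mcO_S)$.
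\end{proof}

\begin{Prop}\label{prop:good}
A general matrix in $\mcU(k)$ defines a quasi-smooth ordinary K3 surface.
\end{Prop}

\begin{proof}
It remains to prove that the surface $S$ of Lemma~\ref{lem:rdp} is quasi-smooth. Let $\mu$ be the number of exceptional curves on its minimal resolution. Let $\mu_0$ be the same number for a general member in characteristic zero. We first show that $\mu\le\mu_0$, by counting moduli.

Let $G$ be the group generated by graded coordinate changes and graded congruences of matrices. Matrices defining isomorphic graded rings lie in one $G$-orbit. Indeed, we can arrange that their vectors of Pfaffians are proportional. Both matrices are then $2$-cycles of degree $N$ in the Koszul complex of the Pfaffians. Its second homology is $R(-N)$, and it has no boundaries in this degree. So the matrices are proportional.

In characteristic zero a general orbit has codimension $\dim T^1(R)_0$. This is the number $19-\mu_0$ of moduli of the polarised K3 orbifold. The dimension of a general orbit cannot increase on reduction modulo $p$. On the other hand, ordinary K3 surfaces of Picard number $\rho$ depend on at most $20-\rho$ moduli \cite[Section 4]{LM}. Hence $(S,A)$ is defined over an algebraically closed field of transcendence degree at most $19-\mu$. By \cite{BE}, so is some matrix in the orbit of the generic matrix $M$. This gives $19-\mu_0\le19-\mu$.

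Now lift $M$ to characteristic zero. After a finite base change the family has a simultaneous resolution \cite{Art}. The root lattice of exceptional curves of the geometric generic fibre embeds in that of $S$. The index is finite because $\mu\le\mu_0$. For simply laced root lattices such an index has no prime factor other than $2$, $3$ and $5$. The cokernel of specialisation of N\'eron--Severi groups has no torsion prime to $p$, by comparison with $\ell$-adic cohomology. So every root of $S$ lifts, and the two root systems coincide.

Thus each singular point of $S$ has type $A_{r-1}$ for some $r$, and is the limit of a quasi-smooth point of index $r$. All coordinates of weight not divisible by $r$ vanish there. Hence $A$ generates the local class group, and the cone over $S$ is smooth above this point.
\end{proof}

\subsection{Deformations of positive weight}

\begin{Prop}\label{prop:T1}
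For $M$ as in Proposition~\ref{prop:good}, we have $\sum_{n\ge1}\dim T^1(R)_{np}\le t+1$.
\end{Prop}

\begin{proof}
Let $\varepsilon=\sum a_ly_l\,\partial/\partial y_l$ be the Euler field, and let $Z\subset U$ be its zero scheme. It is defined by the ideal $J$ generated by the $y_l$ with $a_l\ne p$. It is the fixed scheme of an action of $\mu_p$ preserving the volume form. So it is smooth of codimension at least two, and is either empty or a union of punctured lines. In particular,
\[
0\to\Omega^3_U\xrightarrow{\iota_\varepsilon}\Omega^2_U\xrightarrow{\iota_\varepsilon}\Omega^1_U
\]
is exact. Let $\mcB$ be the image of the last map.

We begin with negative degrees. Since $I/I^2$ is Cohen--Macaulay, $\Omega^1_R$ has depth at least two. So $H^0(U,\Omega^1_U)=\Omega^1_R$ has no elements of negative degree. By the exact sequence, neither has $H^0(U,\Omega^2_U)$. That is, $R$ has no derivations of negative degree.

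Suppose that an expression \eqref{eq:triv} of degree $-p$ vanishes. Then $\sum g_l\,\partial/\partial y_l$ preserves $I$, so $g_l\in I$. As $\deg g_l\le5$, we get $g_l=0$. The matrix $B$ is a scalar multiple of a single elementary matrix. If it were non-zero, three entries in one row of $M$ would vanish, and so would a Pfaffian. Hence $B=0$. By \eqref{eq:t}, this shows that $\dim T^1(R)_{-p}=t$. For $n\ge2$ we have $T^1(R)_{-np}=0$, since $e_{ij}<2p$.

Now let $j>0$ be a multiple of $p$. Then $H^1(U,\mcO_U)_j=H^2(U,\mcO_U)_j=0$, so $T^1(R)_j=H^1(U,\mcB)_j$. By local duality, $H^1(U,\Omega^1_U)_j$ is dual to $T^1(R)_{-j}$. Near $Z$ we can write $\varepsilon=\lambda_1z_1\,\partial/\partial z_1+\lambda_2z_2\,\partial/\partial z_2$ with $\lambda_1\lambda_2\ne0$. This shows that contraction with $\varepsilon$ and restriction to $Z$ give an isomorphism $\Omega^1_U/\mcB\cong\mathcal I_Z\oplus\Omega^1_Z$. Hence $\dim T^1(R)_j\le\dim T^1(R)_{-j}+c_j$, where $c_j$ is the dimension of the cokernel of
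\[
H^0(U,\Omega^1_U)_j\to H^0(U,\mathcal I_Z)_j\oplus H^0(Z,\Omega^1_Z)_j.
\]
The image contains $J_j\oplus0$. It also contains $(0,v^{n-1}dv)$ for every variable $v$ of weight $p$, where $j=np$.

Up to a change of variables, $R/J$ is one of $k$, $k[v]/(v^2)$, $k[v]$ and $k[v,v']/(vv')$. In the last two cases the map is surjective. In the first two $Z$ is empty and the cokernel is $(R/J)_j$. So $\sum c_j\le1$.
\end{proof}

\section{Pfaffian Fano 3-folds modulo $p$}\label{sec:fano}

Let $s$ be a variable of weight $p$. Let $\mcV$ be the space of matrices $M(s,y)$ over $k$ with entries of degrees $e_{ij}$. Let $\mcV^\circ\subset\mcV$ be the dense open subset where $M(0,y)$ is as in Proposition~\ref{prop:good}. For $M\in\mcV^\circ$, define $X_0\subset\mbP(1,a_1,\dots,a_6)$ by the Pfaffians of $M(x^p,y)$, and put $S=(x=0)\subset X_0$.

The cone over $X_0$ is Gorenstein, and it is smooth along $x=0$ away from the vertex. Therefore $X_0$ is a normal $3$-fold with isolated singularities, and $K_{X_0}+S\sim0$.

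Let $\theta=x\,\partial/\partial x$, and let $\Omega$ span $H^0(K_{X_0}+S)$. The Cartier operator preserves this line and commutes with the residue along $S$. Since $S$ is ordinary, we can rescale $\Omega$ so that $C(\Omega)=\Omega$. The form $\Omega$ is an eigenvector of $\theta$, and it is invariant because $C(\Omega)\neq0$. As $\theta$ vanishes along $S$, the form $\iota_\theta\Omega$ is regular on the smooth locus.

This gives (1) and (2) of Theorem~\ref{thm:crit}. We now prove (3) for general $M$. We identify $X^\circ=X_0\setminus S$ with $\{y\in\mbA^6\mid M(1,y)\in\mcK\}$. There $\theta=-\sum a_ly_l\,\partial/\partial y_l$. A point of $X^\circ$ is called \emph{fixed} if $y_l=0$ whenever $a_l\ne p$.

\subsection{Points on the K3 surface}

\begin{Lem}\label{lem:onS}
Condition (3) holds at every point $\msq\in S$.
\end{Lem}

\begin{proof}
The ideal $\mfm_\msq$ is $\theta$-stable. By taking residues, $\phi$ restricts to a generator of the $p^{-1}$-linear endomorphisms of $\mcO_S$. Since $S$ is strongly $F$-regular, this generator sends some function vanishing at $\msq$ to a unit. Any lift of this function to $X_0$ has the same property.
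\end{proof}

\subsection{Points that are not fixed}

Fix an index $l$ with $a_l\ne p$. For $\msq\in X^\circ$ with $y_l(\msq)\ne0$, let $\Sigma_\msq$ be the section of $X^\circ$ by the hyperplane $y_l=y_l(\msq)$. The field $\theta$ is transversal to this hyperplane. So $\Sigma_\msq$ is smooth wherever $X^\circ$ is, and its singularities are isolated.

\begin{Lem}\label{lem:slice}
For general $M$ and every such $\msq$, we have $M(1,\msq)\ne0$, and $\Sigma_\msq$ has at worst a rational double point at $\msq$.
\end{Lem}

\begin{proof}
Define the graded $k[s,y]$-module $T=T(M)$ by \eqref{eq:triv}, with no derivative in $s$. Then $T/sT$ is the module $T^1$ of the cone over $S$. The space $(T[1/s])_0$ is the increasing union of the images of $s^{-n}T_{np}$. The first of these is the image of $\mcV$, and the successive quotients are quotients of $(T/sT)_{np}$. By Proposition~\ref{prop:T1}, the image of $\mcV$ in $(T[1/s])_0$ has codimension at most $t+1$.

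Let $\mcJ$ be the space of $3$-jets at the origin of maps $\mbA^5\to\mbA^{10}$. Let $H$ be the group of jets of coordinate changes and of congruences, acting on $\mcJ$. Put $\mcP=\mcV^\circ\times\{\msq\in\mbA^6\mid y_l\ne0\}$. Send $(M,\msq)\in\mcP$ to the jet at $\msq$ of the restriction of $M(1,y)$ to the hyperplane $y_l=y_l(\msq)$. We claim that the differential of the induced map
\[
H\times\mcP\to\mcJ
\]
has corank at most $t+1$ everywhere.

It suffices to check this at the identity of $H$. The directions along $H$, together with the motions of $\msq$ inside the hyperplane, give the jets of all matrices \eqref{eq:triv} with $g_l=0$. Let $Q$ be the quotient of $\mcJ$ by these jets. Since $s$ has weight $p$, Euler's relation reads
\[
\sum_i a_iy_i\,\frac{\partial M}{\partial y_i}=BM+MB^{\mathsf T},\qquad B=\operatorname{diag}(N/2-d_i).
\]
So multiples of $\partial M/\partial y_l$ also vanish in $Q$. Setting $s=1$ therefore defines a linear map $(T[1/s])_0\to Q$. It is surjective, because multiplying a monomial by a power of $y_l$ gives it any prescribed degree modulo $p$. Its restriction to $\mcV$ is the derivative with respect to $M$. The claim follows.

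Consequently, the preimage in $\mcP$ of an $H$-invariant constructible set of codimension $c$ has codimension at least $c-t-1$. It does not dominate $\mcV^\circ$ if $c\ge t+8$.

Consider first jets whose value lies in $\mcK\setminus\{0\}$, a condition of codimension $3$. Composing with local equations of $\mcK$ gives a smooth map to the space of jets of three functions of five variables. The following loci have codimension at least $11$.
\begin{itemize}
\item The Jacobian matrix has rank at most one: codimension $3+8$.
\item It has rank two, and the resulting hypersurface in three variables has zero quadratic part: codimension $3+3+6$.
\item It has rank two, the quadratic part has rank one, and the cubic part on its kernel is a cube or zero: codimension $3+3+3+2$.
\end{itemize}
Since $t\le3$, a general $M$ avoids these loci. Outside them, an isolated singularity has type $A_n$ or $D_n$.

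Jets with value zero have codimension $10$, so they are avoided if $t\le2$. For Nos.~13 and 24 we argue directly. The entries of degrees $4,5,6$ in No.~13, and of degrees $2,3,5$ in No.~24, vanish together only when all variables of weight less than $7$ vanish. The two entries of degree $7$ are then general linear polynomials in the variable of weight $7$. They have no common zero.
\end{proof}

\begin{Lem}\label{lem:free}
For general $M$, condition (3) holds at every point $\msq\in X^\circ$ that is not fixed.
\end{Lem}

\begin{proof}
Choose $l$ as above and put $w=y_l$. For $i\ne l$, choose $n_i$ with $a_i+n_ia_l\equiv0\pmod p$. Let $z_i$ be $y_iw^{n_i}$ minus its value at $\msq$. The $z_i$ are invariant, so they generate a proper $\theta$-stable ideal $\mfa$.

As $M(1,\msq)\ne0$, three of the Pfaffians define $X^\circ$ near $\msq$. After multiplying them by powers of $w$, they are functions of $w^p$ and $z$. So is the corresponding element $u=u(w^p,z)$. The surface $\Sigma_\msq$ is strongly $F$-regular by Lemma~\ref{lem:slice}. Hence there is a polynomial $h(z)\in\mfa$ such that $h(z)\,u(w(\msq)^p,z)$ contains the monomial $\prod z_i^{p-1}$. Then $\Tr(w^{p-1}hu)$ does not vanish at $\msq$. Thus $\phi(\mfa)$ contains a unit.
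\end{proof}

\subsection{Fixed points}

At a fixed point the maximal ideal is $\theta$-stable, so it suffices to prove \eqref{eq:fed}. Only entries of degree $p$ can be non-zero there. These are the $m_{ij}$ with $d_i+d_j=N-p$. The families fall into three types.
\begin{itemize}
\item[(A)] There is one such entry and no variable of weight $p$; or there are two such entries with no common index, and one variable of weight $p$.
\item[(B)] There are two such entries with a common index, and one variable of weight $p$.
\item[(C)] The number of such entries equals the number of variables of weight $p$, and $a_6=p$. If there are two such entries, they have no common index.
\end{itemize}
Where $m_{ij}\ne0$, we write $\alpha,\beta,\gamma$ for the other three indices. There $X^\circ$ is the complete intersection $F_\alpha=F_\beta=F_\gamma=0$, where
\[
\pm F_\gamma=m_{ij}m_{\alpha\beta}-m_{i\alpha}m_{j\beta}+m_{i\beta}m_{j\alpha},
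\]
and similarly for $F_\alpha$ and $F_\beta$.

\begin{Lem}\label{lem:fixed}
For general $M$, condition \eqref{eq:fed} holds at every fixed point $\msq\in X^\circ$.
\end{Lem}

\begin{proof}
Suppose that the family has type (A). There is one fixed point for each entry $m_{ij}$ of degree $p$, and at this point $m_{ij}$ is the only non-zero entry. After adding a multiple of $s$ to the variable of weight $p$, if there is one, $\msq$ is the origin. Then $M$ is a general member of the linear subspace of $\mcV$ in which no other entry of degree $p$ contains $s$. By openness, it is enough to find one member of this subspace for which $u=(F_\alpha F_\beta F_\gamma)^{p-1}$ satisfies \eqref{eq:fed}.

For each fixed point, the table lists three pairwise coprime square-free monomials. Put $m_{ij}=s$. If the triple has no star, its members have the degrees of $m_{\beta\gamma}$, $m_{\alpha\gamma}$ and $m_{\alpha\beta}$, and we place them in these entries. If it has a star, we place the first two in $m_{\beta\gamma}$ and $m_{\alpha\gamma}$, and the two factors of the last in $m_{i\alpha}$ and $m_{j\beta}$. In No.~33 the variable of weight $3$ is first multiplied by $s$. All other entries are set to zero. Then $\pm F_\alpha F_\beta F_\gamma$ is, at $s=1$, a square-free monomial in at most four variables. So \eqref{eq:fed} holds.

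Suppose next that the type is (B) or (C), and that $m_{ij}(\msq)\ne0$. Then $\msq$ lies on a line of fixed points contained in $X^\circ$, with a coordinate $v$ vanishing at $\msq$. In every case $d_\alpha,d_\beta,d_\gamma$ are distinct modulo $p$. So the parts of $F_\alpha,F_\beta,F_\gamma$ that are linear in the normal coordinates involve disjoint sets of variables.

Each of $m_{\beta\gamma}$, $m_{\alpha\gamma}$ and $m_{\alpha\beta}$ contains a normal coordinate with a general constant coefficient. The one exception is the entry of degree $9$ in No.~27, where the coefficient is a general linear polynomial in $v$. In the corresponding Pfaffian, the coefficient of this coordinate therefore has at most one zero with $m_{ij}\ne0$. Such a zero is simple, and the zeros for the three Pfaffians are distinct.

So either $X^\circ$ is smooth at $\msq$, or it is a hypersurface whose quadratic part contains a term $vy_l$ but not $v^2$. In the second case the equation is formally $z_1z_2+g(z_3,z_4)$. Then $u\,(z_3z_4)^{p-1}\notin\mfm^{[p]}$.

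Finally suppose that $M(1,\msq)=0$. This occurs only in type (C), at one point. After a translation, $\msq$ is the origin, and $M$ is general among the matrices whose entries of degree $p$ do not contain $s$. One such matrix is \eqref{eq:pent} with $m_{15}=y_5y_6$ replaced by $y_5s$. At $s=1$ it defines the product of a square-free monomial scheme of codimension three with the $y_6$-line. Thus $u\,y_6^{p-1}\notin\mfm^{[p]}$, and \eqref{eq:fed} follows by openness.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take a general $M\in\mcV(k)$. By Lemmas~\ref{lem:onS}, \ref{lem:free} and \ref{lem:fixed}, the $3$-fold $X_0$ satisfies the hypotheses of Theorem~\ref{thm:crit}. Lift $M(x^p,y)$ to any homogeneous skew-symmetric matrix in $x,y$ over the Witt vectors of $k$. Its Pfaffians define a flat family, because the Buchsbaum--Eisenbud complex is exact modulo $p$. So Theorem~\ref{thm:crit} applies.

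We may choose all the coefficients of the lift algebraically independent over $\mbQ$. An isomorphism of the algebraic closure of the fraction field with $\mbC$ then identifies the geometric generic fibre with $X$. A conic bundle stably birational to $X$ is rationally connected, so its base is rational. This proves the theorem. Lifts with algebraic coefficients give the Zariski dense set of examples over $\overline\mbQ$.
\end{proof}

\begin{Rem}\label{rem:sharp}
A general $X_{8,9,9,10,10}\subset\mbP(1,2,3,4,4,5,5)$, of degree $1/5$, is not solid; compare \cite{BZ}. Projection from its $\frac15(1,2,3)$ point gives a complete intersection $\sum c_iA_i=\sum c_iB_i=0$ of degrees $8$ and $10$. Here $c_1,c_2,c_3$ are coordinates of weights $4,4,5$. Put $c_2=\lambda c_1$ and $c_3=ec_1$, and divide by $c_1$. The first equation eliminates $c_1$, and the second becomes a sextic in $\mbP(1,1,2,3)$. So $\lambda$ defines a pencil of del Pezzo surfaces of degree one.
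\end{Rem}

\section{The table}\label{sec:table}

Each row describes a family $X\subset\mbP(1,a_1,\dots,a_6)$ from Alt{\i}nok's list. The weights are ordered as in \eqref{eq:pent}, and the degrees of the Pfaffians are listed in increasing order. The number $t$ is defined in \eqref{eq:t}.

The last column shows the type (B) or (C). For type (A) it shows instead the monomials used in Lemma~\ref{lem:fixed}, with one bracket for each fixed point. A variable is denoted by its weight, and a repeated weight within a bracket stands for two different variables. Nos.~32, 34 and 35 are the birationally rigid families of \cite{AO}.

{\small
\begin{longtable}{|r|l|l|c|c|c|l|}
\hline
No. & $a_1,\dots,a_4;\,a_5,a_6$ & Pfaffians & $(-K_X)^3$ & $p$ & $t$ & Fixed points\\
\hline
\endhead
1 & $1,3,5,6;\,1,4$ & $6,7,8,9,10$ & $5/6$ & 7 & 1 & $[1,3,4{\cdot}5]^*$\\
2 & $1,2,5,8;\,3,3$ & $6,8,9,10,11$ & $13/24$ & 7 & 1 & $[1,3,3{\cdot}8]^*$\\
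3 & $2,3,4,5;\,1,5$ & $6,7,8,9,10$ & $1/2$ & 7 & 1 & $[1,2,3]$\\
4 & $4,3,2,5;\,1,7$ & $6,8,9,10,11$ & $13/28$ & 7 & 1 & (C)\\
5 & $6,4,2,5;\,1,7$ & $8,9,10,11,12$ & $5/14$ & 7 & 1 & (C)\\
6 & $3,1,5,9;\,4,4$ & $8,9,10,12,13$ & $11/36$ & 7 & 2 & $[1,5,4{\cdot}9]^*$\\
7 & $3,4,5,6;\,1,5$ & $8,9,10,10,11$ & $3/10$ & 7 & 1 & $[3,4,5{\cdot}5]^*$\\
8 & $3,4,6,7;\,1,5$ & $9,10,10,11,12$ & $23/84$ & 7 & 1 & (B)\\
9 & $3,4,5,6;\,1,7$ & $8,9,10,12,13$ & $11/42$ & 7 & 2 & (C)\\
10 & $3,5,7,8;\,1,6$ & $10,11,12,13,14$ & $5/24$ & 7 & 2 & $[3,6,7]$, $[5,7,1{\cdot}3]$\\
11 & $4,5,6,7;\,1,6$ & $10,11,12,12,13$ & $4/21$ & 7 & 2 & (B)\\
12 & $4,5,7,8;\,1,6$ & $11,12,12,13,14$ & $7/40$ & 7 & 2 & $[4,6,7]$, $[5,7,1{\cdot}4]$\\
13 & $4,6,8,9;\,1,7$ & $12,13,14,15,16$ & $5/36$ & 7 & 3 & $[6,7,8]$, $[7,9,1{\cdot}4]$\\
14 & $5,7,9,10;\,1,8$ & $14,15,16,17,18$ & $1/10$ & 11 & 1 & $[5,7,8{\cdot}9]^*$\\
15 & $10,8,6,9;\,1,11$ & $16,17,18,19,20$ & $5/66$ & 11 & 1 & (C)\\
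\hline
16 & $2,3,7,9;\,2,5$ & $9,10,11,12,14$ & $2/9$ & 7 & 1 & $[2,5,7]$, $[3,7,2{\cdot}2]$\\
17 & $3,2,5,8;\,3,4$ & $8,9,10,11,12$ & $5/24$ & 7 & 1 & $[2,4,5]$\\
18 & $5,4,3,5;\,2,6$ & $8,9,10,11,12$ & $1/6$ & 7 & 1 & $[2,4,5]$\\
19 & $4,3,5,7;\,2,5$ & $9,10,10,11,12$ & $23/140$ & 7 & 1 & (B)\\
20 & $4,3,5,7;\,2,7$ & $9,10,11,12,14$ & $1/7$ & 7 & 1 & (C)\\
21 & $3,4,7,9;\,2,5$ & $10,11,12,13,14$ & $5/36$ & 7 & 1 & $[4,5,7]$, $[3,7,2{\cdot}4]$\\
22 & $3,2,7,12;\,5,5$ & $10,12,14,15,17$ & $7/60$ & 7 & 2 & $[3,7,5{\cdot}5]$, $[5,7,3{\cdot}5]$\\
23 & $3,4,7,10;\,3,5$ & $10,12,13,14,15$ & $1/10$ & 7 & 1 & $[3,7,3{\cdot}5]$, $[5,7,3{\cdot}3]$\\
24 & $3,5,7,9;\,2,8$ & $10,12,14,15,17$ & $7/72$ & 7 & 3 & $[5,7,8]$, $[3,7,2{\cdot}8]$\\
25 & $6,4,4,7;\,3,5$ & $10,11,12,12,13$ & $2/21$ & 7 & 1 & (B)\\
26 & $6,3,5,7;\,4,5$ & $10,11,12,13,14$ & $1/12$ & 7 & 1 & $[3,6,7]$, $[4,5,7]$\\
27 & $5,6,7,8;\,2,7$ & $12,13,14,15,16$ & $1/14$ & 7 & 1 & (C)\\
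28 & $5,4,7,10;\,3,6$ & $12,13,14,15,16$ & $1/15$ & 7 & 1 & $[5,7,3{\cdot}6]$, $[6,7,3{\cdot}5]$\\
29 & $5,6,9,11;\,2,7$ & $14,15,16,17,18$ & $2/33$ & 7 & 2 & $[7,11,2{\cdot}6]$, $[7,9,6{\cdot}11]^*$\\
30 & $5,3,7,11;\,4,8$ & $12,14,15,16,19$ & $5/88$ & 7 & 2 & $[5,7,4{\cdot}8]$, $[7,8,4{\cdot}5]$\\
31 & $7,4,5,9;\,4,6$ & $12,13,14,15,16$ & $1/18$ & 7 & 1 & $[5,7,9]$, $[6,7,4{\cdot}4]$\\
32 & $7,4,6,8;\,5,5$ & $12,13,14,15,16$ & $1/20$ & 7 & 1 & $[6,7,8]$, $[5,7,4{\cdot}5]$\\
33 & $6,5,8,11;\,3,7$ & $14,15,16,17,18$ & $1/22$ & 7 & 2 & $[7,8,11]$, $[3,7,5{\cdot}11]^*$\\
34 & $8,5,7,9;\,5,6$ & $14,15,16,17,18$ & $1/30$ & 11 & 1 & $[5,6,7]$\\
35 & $9,6,8,10;\,5,7$ & $16,17,18,19,20$ & $1/42$ & 11 & 1 & $[6,8,9]$\\
\hline
\end{longtable}}

\end{document}
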